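# On the limits of the Eschenburg–Bazaikin construction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and main results

This paper determines the symmetric spaces to which the construction of Eschenburg and Bazaikin applies, and the parameters for which it gives positive sectional curvature.

The following infinite families of simply connected positively curved manifolds appear in the literature.

1) The 7-manifolds of Aloff and Wallach, and their generalization by Eschenburg [E1], are circle quotients of $SU(3)$.

2) The 13-manifolds of Bazaikin [Ba] are circle quotients of $SU(6)/Sp(3)$. The exact range of positivity for Bazaikin's metric was found by Ziller; see [DE], [FZ].

3) The cohomogeneity one 7-manifolds $P_k$ and $Q_k$ were added recently in [PQ].

There are also many new individual examples, from $S^2\times S^2$ [BH] to $S^{15}\times S^{15}$ [LPW].

The spaces in 1) and 2) are the middle members of the series
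$$SU(3)/SO(3),\qquad SU(3),\qquad SU(6)/Sp(3),\qquad E_6/F_4,$$
whose circle quotients have dimensions $4$, $7$, $13$ and $25$. This raises two questions. Does the construction continue in higher dimensions, at least for orbifolds? Can more general metrics, such as the two-sided ones of Wilking [W], enlarge the range of parameters? We show that both answers are negative for torus invariant metrics, and hence for generic parameters.

Let $N=G/H$ be a simply connected compact symmetric space, with $G$ compact, connected and semisimple and with Cartan decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak p$. Fix an invariant inner product on $\mathfrak g$ and a maximal torus $T\subset G$. Let $\mu:T^*N\to\mathfrak g$ be the momentum map. Call a Riemannian metric on $N$ *quadratic* if the squared length of a covector $\xi$ is
$$\langle\Lambda\mu(\xi),\mu(\xi)\rangle \tag{1}$$
for a fixed symmetric operator $\Lambda$ on $\mathfrak g$. Every quotient of a right-invariant metric on $G$ is quadratic. So are the metrics of [E1] and [Ba], and the two-sided metrics on a compact Lie group.

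**Main Theorem.** *Let $N$ have rank at least two. Let $P\in\mathfrak t$ generate a circle that acts on $N$ without fixed points, and let $M_P$ be the quotient orbifold. The following are equivalent.*

*a) Some $T$-invariant quadratic metric induces positive sectional curvature on $M_P$.*

*b) Some $T$-invariant quadratic metric induces a metric on $M_P$ with no totally geodesic isometric immersion of the Euclidean plane.*

*c) Up to the sign of $P$ and permutations of the weights, one of the following holds.*

1. *$N=SU(3)/SO(3)$, $P=i\,\mathrm{diag}(p_1,p_2,p_3)$, and $p_1,p_2>0$.*
2. *$N=SU(3)$, the circle acts by $g\mapsto \mathrm{diag}(z^{p_j})\,g\,\mathrm{diag}(z^{q_j})^{-1}$ with $\sum p_j=\sum q_j$, and, possibly after exchanging $p$ and $q$,*
$$\min(p_1,p_2)>\max(q_1,q_2,q_3).$$
3. *$N=SU(6)/Sp(3)$, $P=i\,\mathrm{diag}(q_1,\dots,q_6)$ with $\sum q_j=0$, and $q_j+q_k>0$ for $1\le j<k\le5$.*

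*Suppose also that $P$ is annihilated by no root and by no nonzero sum of two roots. Then every quadratic metric invariant under the circle is $T$-invariant, so torus invariance can be omitted from a) and b).*

**Remarks.** In particular, $E_6/F_4$ gives no 25-dimensional example of this kind, even among orbifolds. The obstruction is combinatorial. Positive curvature would select a set of lines on a cubic surface containing exactly one line from each tritangent plane, and no such set exists.

If an Eschenburg or Bazaikin space violates c) and has a positively curved metric induced by (1), its parameters lie in one of finitely many explicit hyperplanes.

The theorem is a negative result, and it falls short of the main goal in the subject: it constructs no new positively curved manifold. It says nothing about metrics outside the class (1), or about metrics without torus symmetry for the exceptional parameters.

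The new part is the implication from b) to c). The implication from c) to a) is the argument of Eschenburg, Bazaikin and Ziller, included in a form valid for orbifolds. Orbifold quotients of $SU(3)$ were studied by Yeroshkin [Y]. Using commuting root vectors to obstruct torus invariant metrics is Eschenburg's idea [E2]. Here the commuting vectors may also have components in $\mathfrak t$, and varying these components detects the inequalities in c). For submersions from bi-invariant metrics, totally geodesic flats were obtained by Tapp [T].

Section 2 describes the spaces and metrics. Section 3 constructs the flats and proves positivity (Theorem 1). Section 4 gives the classification (Theorem 2).

## 2. The spaces $M_P$ and their metrics

### 2.1. Quadratic metrics

The momentum map is defined by $\langle\mu(\xi),Z\rangle=\xi(Z\cdot x)$ for $\xi\in T_x^*N$ and $Z\in\mathfrak g$. It is equivariant and maps $T_{gH}^*N$ isomorphically onto $\mathrm{Ad}_g\mathfrak p$. The *momentum* of a tangent vector is the momentum of its metric dual.

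A vector is horizontal for $N\to M_P$ exactly when its momentum is orthogonal to $P$. Since the circle has finite isotropy groups, this map is a Riemannian submersion in orbifold charts.

For a root $\alpha$, let $\mathfrak g_\alpha\subset\mathfrak g$ be the real two-dimensional root plane, and let $\mathfrak s_\alpha\cong\mathfrak{su}(2)$ be the subalgebra it generates.

**Lemma 1.** *A $T$-invariant quadratic metric can be defined by an operator $\Lambda$ that preserves $\mathfrak t$ and is scalar on each root plane. If no root and no nonzero sum of two roots vanishes on $P$, then invariance under the circle implies invariance under $T$.*

**Proof of Lemma 1.** Averaging $\Lambda$ over a compact subgroup that preserves the metric does not change (1).

The root planes are pairwise inequivalent, nontrivial, irreducible real representations of $T$. A symmetric operator commuting with $T$ therefore preserves $\mathfrak t$ and each root plane, and is scalar on the latter.

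The nonzero weights of $T$ on the complexified space of symmetric operators are roots or sums of two roots. If none vanishes on $P$, the circle and $T$ have the same fixed vectors in this space. ∎

### 2.2. Cartan subspaces

By a *Cartan subspace* we mean a maximal abelian subspace of $\mathrm{Ad}_g\mathfrak p$ for some $g\in G$. All such subspaces are conjugate. For the three spaces in c) they are planes, described as follows.

For $SU(3)/SO(3)$ and $SU(6)/Sp(3)$, take an orthogonal decomposition $\mathbb C^n=V_1\oplus V_2\oplus V_3$ into subspaces of dimension $n/3$, where $n=3$ or $6$. Let $\pi_j$ be the projections. The corresponding Cartan subspace is
$$\mathfrak a=\Big\{i\sum_j x_j\pi_j:\ \sum_jx_j=0\Big\}.$$
Put $w_j=\operatorname{tr}(-iP\pi_j)$.

For $N=SU(3)$ we have $G=SU(3)\times SU(3)$. Take two unitary bases $(u_j)$ and $(u_j')$ of $\mathbb C^3$, with projections $\pi_j$ and $\pi_j'$. Then
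$$\mathfrak a=\Big\{\Big(i\sum_j x_j\pi_j,\,-i\sum_j x_j\pi_j'\Big):\ \sum_jx_j=0\Big\}.$$
Put $V_j=\mathbb Cu_j$ and $w_j=p(u_j)-q(u_j')$. Here $p(u)=\sum_k p_k|\langle u,e_k\rangle|^2$, and $q(u)$ is defined in the same way.

In all three cases $w_1+w_2+w_3=0$, and the inner product with $P$ is a positive multiple of $\sum x_jw_j$. Hence
$$\mathfrak a\perp P\quad\Longleftrightarrow\quad w_1=w_2=w_3=0. \tag{2}$$

## 3. Curvature of the spaces $M_P$

Two non-proportional roots are *strongly orthogonal* if neither their sum nor their difference is a root. Call a two-dimensional abelian subspace $\mathfrak a\subset\mathfrak g$ an *obstructing plane* for $P$ if

- $\mathfrak a$ lies in a Cartan subspace;
- $\mathfrak a\perp P$;
- $\mathfrak a\subset\mathfrak l=\mathfrak t+\mathfrak s_{\gamma_1}+\dots+\mathfrak s_{\gamma_k}$ for some pairwise strongly orthogonal roots $\gamma_j$.

This notion does not involve the metric.

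**Lemma 2.** *If $P$ has an obstructing plane, then for every $T$-invariant quadratic metric there is a totally geodesic isometric immersion of the Euclidean plane into $M_P$.*

**Proof of Lemma 2.** Choose $\Lambda$ as in Lemma 1, and let $c_j$ be its eigenvalue on $\mathfrak g_{\gamma_j}$. The algebra $\mathfrak l$ is the direct sum of its center and the commuting ideals $\mathfrak s_{\gamma_j}$. Define $\Lambda_0$ on $\mathfrak l$ to be $c_j$ on $\mathfrak s_{\gamma_j}$ and zero on the center. Then $\Lambda_1=\Lambda|_{\mathfrak l}-\Lambda_0$ takes values in $\mathfrak t$.

If $Z,W\in\mathfrak a$, their components in each ideal commute. Thus
$$[\Lambda_0Z,W]=[\Lambda_0Z,\Lambda_0W]=0.$$
Put $g(Z)=\exp(\Lambda_1Z)\exp(\Lambda_0Z)$ for $Z\in\mathfrak a$. The first identity gives
$$\mathrm{Ad}_{g(Z)}W=\mathrm{Ad}_{\exp\Lambda_1Z}W. \tag{3}$$
The second, together with the $T$-invariance of $\Lambda$, gives
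$$
\begin{aligned}
(\partial_Wg)(Z)\,g(Z)^{-1}
&=\Lambda_1W+\mathrm{Ad}_{\exp\Lambda_1Z}\Lambda_0W\\
&=\mathrm{Ad}_{\exp\Lambda_1Z}\Lambda W
=\Lambda\,\mathrm{Ad}_{g(Z)}W.
\end{aligned}\tag{4}
$$

Choose $x\in N$ with $\mathfrak a\subset\mu(T_x^*N)$, and let $\xi_W\in T_x^*N$ have momentum $W$. By the chain rule, the Hamiltonian vector field of $\frac12\langle\Lambda\mu,\mu\rangle$ at a covector $\xi$ is the value at $\xi$ of the action field of $\Lambda\mu(\xi)$. So (4) says that
$$s\longmapsto g(Z+sW)\cdot\xi_W$$
is an orbit of the geodesic flow.

It follows that $f(Z)=g(Z)x$ maps every affinely parametrized line in $\mathfrak a$ to a geodesic, and that $df_Z(W)$ has momentum (3). This vector has squared length $\langle\Lambda W,W\rangle$, which is independent of $Z$ and positive for $W\ne0$. Thus $f$ is a totally geodesic immersion with flat induced metric.

The momentum (3) is orthogonal to $P$, because $T$ fixes $P$. Hence $f$ is horizontal. Horizontal geodesics project to geodesics of the same speed, so the projection of $f$ is the required immersion. ∎

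**Theorem 1.** *Condition c) implies condition a).*

**Proof of Theorem 1.** In cases 1 and 3, let $K\subset SU(n)$ be the stabilizer of the line $\mathbb Ce_n$. In case 2, put $n=3$ and let $K$ be this stabilizer times the second factor $SU(3)$. In each case $T\subset K$ and $G/K$ is a complex projective space. Write $\mathfrak g=\mathfrak k\oplus\mathfrak m$.

Take the quadratic metric $|\mu|^2+|\mu_{\mathfrak k}|^2$. It is a Cheeger deformation: the action map $K\times N\to N$ is a Riemannian submersion onto it from the product of a bi-invariant metric and the symmetric metric. A covector with momentum $X$ pulls back to one with components $X_{\mathfrak k}$ and $X$.

By O'Neill's formula, $M_P$ has nonnegative curvature. Moreover, the horizontal lift of a plane of zero curvature has independent momenta $X,Y\perp P$ with
$$[X,Y]=0,\qquad [X_{\mathfrak k},Y_{\mathfrak k}]=0.$$

Suppose such a plane exists. Then $X$ and $Y$ span a Cartan subspace $\mathfrak a$. The $\mathfrak k$-component of $[X,Y]=0$ gives $[X_{\mathfrak m},Y_{\mathfrak m}]=0$. Since $G/K$ has rank one, $X_{\mathfrak m}$ and $Y_{\mathfrak m}$ are dependent. So $\mathfrak a$ contains a nonzero element of $\mathfrak k$.

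In the notation of Section 2.2, $e_n$ is therefore an eigenvector of a non-scalar operator $\sum x_j\pi_j$. It follows that $V_j\subset e_n^\perp$ for some $j$. In the three cases we obtain, respectively,
$$w_j\ge\min(p_1,p_2),\qquad w_j\ge\min(p_1,p_2)-\max_kq_k,\qquad w_j\ge\min_{k<l\le5}(q_k+q_l).$$
The last bound holds because the trace of a Hermitian form on a two-dimensional subspace is at least the sum of its two smallest eigenvalues. Thus $w_j>0$, which contradicts (2). ∎

## 4. Classification of the spaces $M_P$

### 4.1. Reduction to four symmetric spaces

We use the following form of the Kostant–Sugiura theorem on Cayley transforms; see [K, Chapter VI, §7]. After a change of base point, $\mathfrak t$ is preserved by the Cartan involution and $\mathfrak t\cap\mathfrak h$ is maximal abelian in $\mathfrak h$. There are then pairwise strongly orthogonal roots $\gamma_j$ and nonzero vectors $E_j\in\mathfrak g_{\gamma_j}\cap\mathfrak p$ such that
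$$(\mathfrak t\cap\mathfrak p)\oplus\mathbb RE_1\oplus\dots\oplus\mathbb RE_k \tag{5}$$
is a Cartan subspace.

**Lemma 3.** *If some $P\in\mathfrak t$ has no obstructing plane, then $N$ is $SU(3)/SO(3)$, $SU(3)$, $SU(6)/Sp(3)$ or $E_6/F_4$.*

**Proof of Lemma 3.** If the rank of $N$ is at least three, the intersection of (5) with $P^\perp$ contains an obstructing plane. So the rank is two.

If $\operatorname{rk}G=\operatorname{rk}H$, then $\mathfrak t\cap\mathfrak p=0$. Now (5) is orthogonal to $\mathfrak t$, so it is an obstructing plane.

Suppose $N$ is a product of two spaces of rank one. Each factor has a Cartan subspace contained in a sum of strongly orthogonal root planes. For an even-dimensional factor this follows from (5). For an odd-dimensional sphere, take the line spanned by $e_1\wedge e_3\in\mathfrak{so}(2m)$, which lies in the sum of the root planes of $\varepsilon_1\pm\varepsilon_2$. The two lines span an obstructing plane.

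By Cartan's classification, the remaining spaces are the four listed and the groups $Sp(2)$ and $G_2$. Each of these two groups has a pair of strongly orthogonal roots. If $E$ and $E'$ are nonzero vectors in their root planes, then $(E,-E)$ and $(E',-E')$ span an obstructing plane. ∎

### 4.2. The signs of the weights

Call a triple of real numbers with sum zero *positive* if two of its entries are strictly positive, and *negative* if two are strictly negative.

**Lemma 4.** *Let $N=SU(3)$, and let $P=(p,q)$ have no obstructing plane. Then c) holds. Moreover, the six triples $(p_j-q_{\sigma(j)})_{j=1}^3$, $\sigma\in S_3$, are all positive or all negative.*

**Proof of Lemma 4.** Order the weights so that $p_1\ge p_2\ge p_3$ and $q_1\ge q_2\ge q_3$. Suppose that
$$q_3\le p_2\le q_1\qquad\text{and}\qquad p_3\le q_2\le p_1. \tag{6}$$
By the intermediate value theorem, $\operatorname{span}(e_1,e_3)$ has unitary bases $(u_2,u_3)$ and $(u_1',u_3')$ with
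$$p(u_2)=q_2,\qquad q(u_1')=p_2.$$
Put $u_1=u_2'=e_2$. Then $w_1=w_2=0$, and hence $w_3=0$.

By (2), the corresponding Cartan subspace is orthogonal to $P$. It lies in the sum of $\mathfrak t$ and the two subalgebras $\mathfrak{su}(2)$ acting on $\operatorname{span}(e_1,e_3)$, one in each factor of $G$. It is therefore an obstructing plane.

Thus (6) fails. If $p_2>q_1$ or $q_2<p_3$, all six triples are positive. If $p_2<q_3$ or $q_2>p_1$, all six are negative. Each of these four inequalities is the condition in c), up to a change of sign, reordering, and exchange of $p$ and $q$. ∎

For $N=SU(6)/Sp(3)$, give the edge $\{j,k\}$ of the complete graph on six vertices the weight $q_j+q_k$. Each perfect matching then determines a triple with sum zero.

**Lemma 5.** *Let $N=SU(6)/Sp(3)$, and let $P\in\mathfrak t$ have no obstructing plane. Then the fifteen perfect matchings are all positive or all negative. If they are all positive, the negative edges are exactly the five edges at one vertex, and the other ten edges are positive.*

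**Proof of Lemma 5.** Split the vertices into two sets $I$ and $J$ of size three. The triples $(q_j)_{j\in I}$ and $(-q_j)_{j\in J}$ have equal sums.

If they satisfied (6), the preceding construction would give bases $(u_j)$ of $\mathbb C^I$ and $(u_j')$ of $\mathbb C^J$. The subspaces $V_j=\operatorname{span}(u_j,u_j')$ would then define an obstructing plane. So (6) fails, and the six matchings between $I$ and $J$ are all positive or all negative.

The union of any two perfect matchings is a bipartite graph with parts of size three. Hence any two matchings occur together for some splitting, and all fifteen have the same sign.

Suppose they are positive. Each matching then contains one negative and two positive edges. Every edge lies in three matchings, so there are five negative edges. Two disjoint edges lie in a common matching, so the negative edges meet pairwise. Five pairwise meeting edges have a common vertex. ∎

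**Lemma 6.** *For $N=E_6/F_4$, every $P\in\mathfrak t$ has an obstructing plane.*

**Proof of Lemma 6.** A long root subalgebra $\mathfrak{su}(2)$ of $\mathfrak f_4$ is a root subalgebra of $\mathfrak e_6$. Its centralizer in $\mathfrak e_6$ is $\mathfrak{su}(6)$. This centralizer is preserved by the Cartan involution and meets $\mathfrak f_4$ in $\mathfrak{sp}(3)$.

All root subalgebras of $\mathfrak e_6$ are conjugate. Hence, for each root $\alpha$, the centralizer $\mathfrak{su}(6)_\alpha$ of $\mathfrak s_\alpha$ has the following property: the Cartan subspaces of $SU(6)/Sp(3)$ inside it are Cartan subspaces of $N$. Strongly orthogonal roots of $\mathfrak{su}(6)_\alpha$ remain strongly orthogonal in $\mathfrak e_6$. So an obstructing plane for the projection of $P$ to $\mathfrak{su}(6)_\alpha$ is an obstructing plane for $P$.

Assume that $P$ has none. Then Lemma 5 applies for every root.

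Fix a root $\alpha$. In coordinates adapted to $\mathfrak{su}(6)_\alpha\oplus\mathfrak s_\alpha$, the weights of a 27-dimensional representation of $E_6$ are
$$c_{jk}=q_j+q_k\ \ (j\ne k),\qquad a_j=-q_j+r,\qquad b_j=-q_j-r,$$
where $1\le j,k\le6$, $\sum q_j=0$ and $\alpha=2r$. The fifteen weights orthogonal to $\alpha$ are the $c_{jk}$, and their triples with sum zero are the perfect matchings. The same description holds for every root, since the Weyl group is transitive on roots.

Evaluate the weights at $P$. By Lemma 5, each root $\beta$ has a sign $\epsilon(\beta)$, which is the common sign of all zero-sum triples of weights orthogonal to $\beta$. Replacing $P$ by $-P$ if necessary, assume that $\epsilon(\alpha)$ is positive.

Consider a root $\beta=q_l-q_m$. A matching containing the edge $\{l,m\}$ is orthogonal to both $\alpha$ and $\beta$, so $\epsilon(\beta)$ is positive. For $j\ne k$, the triple
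$$(c_{jk},\,a_j,\,b_k) \tag{7}$$
has sum zero and is orthogonal to $q_l-q_m$ whenever $l,m\notin\{j,k\}$. All the triples (7) are therefore positive.

By Lemma 5 we may number the vertices so that $c_{j6}<0$ for $j\le5$ and $c_{12}>0$. Positivity of $(c_{16},a_1,b_6)$ gives $a_1>0$. Positivity of $(c_{62},a_6,b_2)$ gives $b_2>0$. Then $c_{12}+a_1+b_2>0$, although this sum is zero. ∎

### 4.3. End of the proof

**Theorem 2.** *Condition b) implies condition c).*

**Proof of Theorem 2.** By Lemma 2, $P$ has no obstructing plane. Lemmas 3 and 6 leave the three spaces in c). Lemmas 4 and 5 give the stated inequalities for $SU(3)$ and $SU(6)/Sp(3)$.

Let $N=SU(3)/SO(3)$. If a weight $p_j$ vanishes, then $P$ is conjugate into $\mathfrak{so}(3)$ and the circle has a fixed point. Thus all three weights are nonzero, and two of them have the same sign. ∎

Condition a) implies b) by the Gauss equation. Theorems 1 and 2 therefore prove the equivalence in the Main Theorem, and its last assertion is contained in Lemma 1.
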